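\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\action}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dt}{\,dt}
\newcommand{\minus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{A short proof of the collision asymptotics\\
for generalized solutions to $n$--body type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short, self-contained proof is given of the asymptotic estimates of
Barutello, Ferrario and Terracini for collisions of generalized solutions, that
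is, limits of locally minimal paths. Quasi--homogeneous and logarithmic
potentials, possibly depending on time, are treated by the same argument. It
rests on two explicit variations and one monotonicity formula, and it needs no
regularization of the potential. Von Zeipel's Theorem, the isolatedness of
collisions and the estimates at partial collisions are obtained as well.
\end{abstract}

\noindent 2020 \emph{Mathematics Subject Classification.} 70F16, 70F10, 70G75.

%===========================
\section{Introduction}
%===========================
The $n$--body problem and many of its relatives are systems of the form
\begin{equation}\label{DS}
\ddot x=\nabla U(t,x),\qquad x\in\RR^k,
\end{equation}
whose potential becomes infinite on a cone $\Delta$ of collision
configurations. When a solution approaches $\Delta$ in finite time, one wants
to know whether it has a limit, how fast the colliding bodies come together,
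and what shape they take.

For classical solutions of the Newtonian problem the answers are due to Von
Zeipel, Sundman, Wintner, Pollard, Saari and Sperling
\cite{vonzeipel,sundman,wintner,polsaa,sperling}: a bounded motion has a limit,
a colliding cluster shrinks like $|t-t_0|^{2/3}$, and its shape approaches the
central configurations. McGehee's blow--up \cite{mcgehee1} gives a geometric
approach, which Duignan and Quaschner \cite{DQ} have recently carried out for
homogeneous pair potentials with bounded external forces.

The paths produced by variational methods are harder to handle, because their
collisions may a priori accumulate and \eqref{DS} is not available there. This
difficulty has to be faced before Marchal's averaging method can be applied
(see \cite{marchal,chenciner,FT} and, for a recent instance, \cite{CY}).
Barutello, Ferrario and Terracini \cite{BFT} settled it for all limits of
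locally minimal paths and for time--dependent potentials of quasi--homogeneous
or logarithmic type. As far as we know, theirs is the only proof in this
generality. It penalizes the action, truncates the potential, and derives the
estimates through the approximating problems, separately for the two types of
potential.

We give a shorter proof, which differs from theirs in four ways.
\begin{enumerate}
\item Nothing is regularized. A change of time gives the energy law, and a
contraction towards the origin gives the Lagrange--Jacobi inequality. These are
all we use at collision instants.
\item An integrating factor absorbs the lack of homogeneity. One monotonicity
formula then replaces the two--step arguments of \cite{BFT} for both types of
potential.
\item We prove first that the shape varies slowly, by the Cauchy--Schwarz
inequality. The limit of the rescaled potential and the absence of nearby
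collisions follow from this, with no analysis of oscillations.
\item We use a notion of minimality that passes to colliding clusters, and we
prove Von Zeipel's Theorem by looking at a limit point of largest norm. The
lattice of collision subspaces plays no role.
\end{enumerate}

Our Theorems~\ref{thm:asymp} and~\ref{thm:central} contain the main results of
\cite{BFT}, on total collisions (Theorems 1--5 of the arXiv version).
Theorem~\ref{thm:partial} is their extension to partial collisions (Theorem 6
there). The uniformity conditions that \cite{BFT} leaves implicit are spelled
out after assumptions (U4) and (U5). We use no result of that paper, and we do
not revisit its application of the estimates to the absence of collisions for
minimizers.

Several of our tools are borrowed. Changes of time are used to control the
energy across collisions in \cite{FT,BDP}. The absorption of the energy in the
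Lagrange--Jacobi inequality comes from \cite{BFT} (see also \cite{DQ}). Our
monotone quantity is a variant of the functions $\Gamma_\alpha$ and
$\Gamma_{log}$ of \cite{BFT}, and goes back to Sundman's function and to
McGehee's radial velocity. Treating a cluster as a system with a bounded force
is the point of view of \cite{sperling,DQ}, and $\Lambda$--minimality is
modelled on the notion of the same name for sets of finite perimeter
\cite{maggi}. The last step in our proof of Von Zeipel's Theorem is the
classical one \cite{mcgehee2}; the choice of the limit point is, to our
knowledge, new.

\tableofcontents

%===========================
\section{Singularities of generalized solutions}\label{sec:sing}
%===========================
\subsection{Locally minimal and generalized solutions}

The space $\RR^k$ carries a Euclidean metric, which for $n$ bodies is the mass
metric. We write $r=|x|$, $I=r^2$ and $s=x/r$. The unit sphere is $\EE$, and
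$\nabla_T$ is the component of the gradient orthogonal to $s$. Let
$\Delta\subsetneq\RR^k$ be a closed cone with $0\in\Delta$. The potential $U$
is positive and of class $C^1$ on $(a,b)\times(\RR^k\minus\Delta)$, it is set
equal to $+\infty$ on $\Delta$, and it satisfies
\begin{description}
\item[(U0)] $U(t,x)\to+\infty$ as $x\to\Delta$, uniformly in $t$;
\item[(U1)] $|\partial_tU|\le C_1(U+1)$ for some constant $C_1$.
\end{description}
Integrating (U1) gives
\begin{equation}\label{gronwall}
U(t',x)+1\le e^{C_1|t'-t|}\,\bigl(U(t,x)+1\bigr).
\end{equation}
The action and the energy of a path are
\[
\action(x,J)=\int_J\Bigl(\tfrac12|\dot x|^2+U(t,x)\Bigr)dt,
\qquad h=\tfrac12|\dot x|^2-U(t,x).
\]

\begin{definition}\label{def:min}
Let $\Lambda\ge0$. A path $x\in H^1_{loc}$ is \emph{locally
$\Lambda$--minimal} if every instant is interior to a compact interval $J$ such
that $\action(x,J)<\infty$ and
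\begin{equation}\label{min}
\action(x,J)\le\action(z,J)+\Lambda\int_J|z-x|\dt
\end{equation}
for all paths $z$ that have the same ends as $x|_J$ and are close enough to it
in $H^1(J)$.
\end{definition}

\begin{definition}\label{def:gen}
A path $x$ on $(a,b)$ is a \emph{generalized solution} if there are
$\Lambda\ge0$ and paths $x_n$, with energies $h_n$, such that
\begin{enumerate}
\item on each relatively compact open subinterval, $x_n$ is locally
$\Lambda$--minimal for large $n$ and $x_n\to x$ uniformly;
\item $\limsup_n|h_n(t)|<\infty$ for almost every $t$.
\end{enumerate}
\end{definition}

\begin{remark}
The locally minimal and the generalized solutions of \cite{BFT} satisfy these
definitions with $\Lambda=0$. Allowing $\Lambda>0$ will make the passage to
partial collisions immediate. It also covers every collision--free solution of
$\ddot x=\nabla U+f(t)$ with $\sup|f|<\Lambda$, because then
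\[
\action(z,J)-\action(x,J)=\int_J\Bigl(\tfrac12|\dot z-\dot x|^2
-f\cdot(z-x)+o(|z-x|)\Bigr)dt .
\]
\end{remark}

\subsection{The potential near the origin}

A generalized solution has a \emph{total collision} at a finite instant
$t_0\in[a,b]$ if $x(t)\to0$ as $t\to t_0$. We study one side of $t_0$ at a
time. After translating and possibly reversing time, we take $t_0=0$ and work
on $(0,T]\subset(a,b)$, decreasing $T$ whenever convenient.

We consider two cases together. In the \emph{quasi--homogeneous} case,
$\alpha\in(0,2)$ and $M\equiv0$. In the \emph{logarithmic} case, $\alpha=0$ and
$M$ is a Lipschitz function of $t\in[0,T]$. The assumptions are
\begin{description}
\item[(U2)] there are $\gamma>0$ and $C_2\ge0$ such that, for small $r$,
\[
\nabla U(t,x)\cdot x+\alpha U(t,x)+M(t)\ge-C_2r^\gamma U(t,x);
\]
\item[(U3)] there is $\tilde U\in C^1((a,b)\times(\EE\minus\Delta))$, with
$\inf\tilde U>0$ and $\tilde U\to+\infty$ as $s\to\Delta$ uniformly in $t$,
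such that
\[
\lim_{r\to0}\bigl[r^\alpha U(t,rs)+M(t)\log r\bigr]=\tilde U(t,s)
\]
uniformly on compact sets and, if $\alpha=0$, uniformly in $t$.
\end{description}
These are (U2)$_{\rm h}$, (U3)$_{\rm h}$ of \cite{BFT} when $\alpha>0$, and
(U2)$_{\rm l}$, (U3)$_{\rm l}$ when $\alpha=0$.

\begin{remark}\label{rem:end}
Even if $0$ is an end of $(a,b)$, the convergence in (U3) is uniform on
$(0,T]\times\mathcal K$ for every compact $\mathcal K\subset\EE\minus\Delta$.
For $\alpha=0$ this is assumed. For $\alpha>0$ it holds because, by (U1) and
\eqref{gronwall}, the functions $r^\alpha U(\cdot,rs)$ with $s\in\mathcal K$
and $r$ small have a common Lipschitz constant. For fixed $r$ the bracket in
(U3) is uniformly continuous on $(0,T]\times\mathcal K$, again by (U1). Hence
$\tilde U$ extends continuously to $t=0$.

In the logarithmic case, $M_0:=M(0)$ is positive. Otherwise (U3) would give
$\limsup_{t\to0}U(t,rs)\le\tilde U(0,s)+1$ for all small $r$, against (U0).
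\end{remark}

We may suppose $\gamma\le1$. Put
\[
\beta(r)=\alpha+(C_2+\Lambda)r^\gamma,\qquad m=\sup|M|.
\]
Fix $c>0$ and $\rho\in(0,1)$ so small that, for $r\le\rho$, (U2) holds,
$U\ge1$ and $2-\beta(r)\ge c$. Then
\begin{equation}\label{radial}
\nabla U\cdot x+\beta(r)\,U+M\ge\Lambda r\qquad\text{for }r\le\rho .
\end{equation}

\subsection{Conservation laws}

\begin{lemma}\label{le:var}
Let $x$ be locally $\Lambda$--minimal, with $|x|<\rho$. Then, in the sense of
distributions,
\begin{align}
|\ddot x-\nabla U|&\le\Lambda\qquad\text{on the open set }\{t:x(t)\notin\Delta\},
\label{newton}\\
|\dot h|&\le C_1(U+1)+\Lambda|\dot x|,\label{energy}\\
\tfrac12\ddot I&\ge2h+(2-\beta(r))\,U-M.\label{LJ}
\end{align}
In particular $h$ has a locally absolutely continuous representative.
\end{lemma}

\begin{proof}
The statements are local, so we take test functions supported inside an
interval $J$ as in Definition~\ref{def:min}. Inequality \eqref{newton} is the
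ordinary first variation of \eqref{min}.

For \eqref{energy}, define $z$ by $z(t+\eps\varphi(t))=x(t)$, where $\varphi$
is a test function. Then $z\to x$ in $H^1$ as $\eps\to0$, we have
$\int|z-x|\le|\eps|\int|\varphi||\dot x|+o(\eps)$, and
\[
\action(z,J)=\int_J\Bigl(\frac{|\dot x|^2}{2(1+\eps\dot\varphi)}
+(1+\eps\dot\varphi)\,U(t+\eps\varphi,x)\Bigr)dt .
\]
By (U1) and \eqref{gronwall} we may differentiate under the integral at
$\eps=0$. Since $\eps$ can have either sign, \eqref{min} gives
$\bigl|\int(-h\dot\varphi+\varphi\,\partial_tU)\bigr|
\le\Lambda\int|\varphi||\dot x|$. Thus
$|\dot h+\partial_tU|\le\Lambda|\dot x|$, and (U1) gives \eqref{energy}.

For \eqref{LJ}, take $z=(1-\eps\varphi)x$ with $\varphi\ge0$ and $\eps>0$. By
\eqref{radial}, the function $\lambda^2(U(t,\lambda x)+m)$ is nondecreasing in
$\lambda\in(0,1]$. So for small $\eps$ the quotients $(U(t,z)-U(t,x))/\eps$ are
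bounded above by a fixed multiple of the integrable function $U(t,x)+m$. They
converge almost everywhere to
$-\varphi\,\nabla U\cdot x\le\varphi\,(\beta U+M-\Lambda r)$. Divide
\eqref{min} by $\eps$ and apply Fatou's Lemma. The terms in $\Lambda r$ cancel,
and we obtain
\[
0\le\int\Bigl(-\tfrac12\dot\varphi\,\dot I-\varphi|\dot x|^2
+\varphi\,(\beta U+M)\Bigr)dt .
\]
This is \eqref{LJ}, because $|\dot x|^2=2h+2U$.
\end{proof}

\begin{proposition}\label{pr:gen}
Let $x$ be a generalized solution with a total collision at $0$, and let $T$ be
small. Then $x\in H^1(0,T)$, and the open set
$G=\{t\in(0,T):x(t)\notin\Delta\}$ has full measure. The energy is bounded on
$G$ and has a limit as $t\to0$, and \eqref{newton} and \eqref{LJ} hold.
Moreover $I$ is convex, $\dot r>0$ and $r\ge t$.
\end{proposition}

\begin{proof}
Take $T$ so small that $|x|<\rho$ on $(0,T]$. For each $\eps>0$,
Lemma~\ref{le:var} applies to $x_n$ near $[\eps,T]$ when $n$ is large. Put
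$U_n=U(t,x_n)$, $I_n=|x_n|^2$ and
\[
L_n=1+U_n+|\dot x_n|^2=1+3U_n+2h_n .
\]
By \eqref{energy} and \eqref{LJ}, there are positive constants $A$ and $C$,
depending only on $C_1,\Lambda,c,m$, such that
\begin{equation}\label{pair}
|\dot h_n|\le CL_n,\qquad L_n\le A\ddot I_n+C(1+|h_n|).
\end{equation}
Decrease $T$ so that $C^2T\le\frac12$, and pick $\tau\in(0,T)$ with
$\limsup_n|h_n(\tau)|<\infty$.

For $0<\eps<\delta<\tau$, let $\varphi$ be the continuous function that equals
$1$ on $[\delta,\tau]$, vanishes outside $(\eps,T)$, and is affine in between.
Between any $t$ and $\tau$ we have $\varphi\ge\varphi(t)$, so the first
inequality in \eqref{pair} gives
\[
\varphi(t)|h_n(t)|\le|h_n(\tau)|+C\int\varphi L_n .
\]
Test the second inequality with $\varphi$, which is allowed since
$I_n\in H^1$, and absorb the term $C^2T\int\varphi L_n$ on the left:
\[
\frac12\int\varphi L_n\le
A\,\frac{I_n(T)-I_n(\tau)}{T-\tau}
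-A\,\frac{I_n(\delta)-I_n(\eps)}{\delta-\eps}
+CT\,(1+|h_n(\tau)|).
\]
Let $n\to\infty$ and then $\eps\to0$. The second quotient tends to
$I(\delta)/\delta\ge0$. Renaming $\tau$ as $T$, we conclude that
\begin{equation}\label{bound}
\limsup_{n\to\infty}\int_\delta^TL_n\dt\le C',
\qquad\text{with $C'$ independent of $\delta$.}
\end{equation}

By weak compactness $x\in H^1(0,T)$. By Fatou's Lemma $U(t,x)$ is integrable,
so $G$ has full measure. On compact subintervals of $G$ the $\ddot x_n$ are
eventually bounded, by \eqref{newton}. Hence $\dot x_n\to\dot x$ locally
uniformly on $G$, inequality \eqref{newton} holds for $x$, and $h_n\to h$ on
$G$. By \eqref{pair} and \eqref{bound}, the $h_n$ are eventually uniformly
bounded on each $[\delta,T]$, and the total variation of $h$ over $G$ is at
most $CC'$. So $h$ is bounded and has a limit at $0$. Inequality \eqref{LJ}
passes to the limit by dominated convergence for $h_n$ and by Fatou's Lemma for
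the positive term $(2-\beta)U_n$.

Finally, $U(t,x(t))\to\infty$ by (U0), so \eqref{LJ} gives $\ddot I\ge2$ once
$T$ is small. Since $I\ge0=I(0)$, it follows that $\dot I\ge2t$ and $I\ge t^2$.
\end{proof}

%===========================
\section{Asymptotic estimates at total collisions}\label{sec:asymp}
%===========================
In this section $x$ is as in Proposition~\ref{pr:gen} and (U0)--(U3) hold.
Pointwise statements involving $\dot x$ refer to the set $G$, on which $\dot x$
is locally Lipschitz. The letter $C$ denotes constants that may change from
line to line.

\subsection{The monotonicity formula}

Define
\[
g(r)=r^\alpha\exp\Bigl(\frac{C_2+\Lambda}{\gamma}\,r^\gamma\Bigr),
\qquad \Phi(t,x)=g(r)\,U(t,x)+M(t)\log r .
\]
The factor $g$ is chosen so that $rg'=\beta g$. Note that
$g=r^\alpha(1+O(r^\gamma))$. Since either $M\equiv0$ or $\alpha=0$, we also
have $(g-1)M=O(r^\gamma)$.

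\begin{lemma}\label{le:Phi}
As $r\to0$, $\Phi(t,rs)\to\tilde U(t,s)$, uniformly for $t\in(0,T]$ and $s$ in
a compact subset of $\EE\minus\Delta$. Moreover, for all $s\in\EE\minus\Delta$
and $r\le\rho$,
\begin{equation}\label{lower}
\Phi(t,rs)\ge\tilde U(t,s)-Cr^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $s$ in a compact set, $\Phi$ differs from the bracket in (U3) by
$O(r^{\gamma+\alpha}U)=O(r^\gamma|\log r|)$. With Remark~\ref{rem:end}, this
proves the first claim. By \eqref{radial},
\[
r\,\partial_r\Phi=g\,(\nabla U\cdot x+\beta U)+M\ge-(g-1)M\ge-Cr^\gamma ,
\]
and integration from $r=0$ gives \eqref{lower}.
\end{proof}

Along the solution, put
\[
E=\tfrac12\,g\,\dot r^2+M\log r,\qquad Q=\tfrac12\,g\,r^2|\dot s|^2 .
\]
The definition of the energy becomes
\begin{equation}\label{EQ}
E+Q=\Phi+gh .
\end{equation}

\begin{lemma}[\textbf{Monotonicity Formula}]\label{le:mono}
There is a nonnegative $f\in L^1(0,T)$ such that, in the sense of measures,
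\begin{equation}\label{mono}
dE\ge\Bigl(c\,Q\,\frac{\dot r}{r}-f\Bigr)dt .
\end{equation}
As $t\to0$, the function $E$ has a finite limit and $\Phi-Q$ tends to a number
$\ell>0$. Moreover
\begin{equation}\label{finite}
\int_0^TQ\,\frac{\dot r}{r}\dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $E=g\dot I^2/(8I)+M\log r$. Here $\dot I^2$ is nondecreasing, while
$g/(8I)>0$ and $M\log r$ are locally Lipschitz. So the singular part of $dE$ is
nonnegative, and it suffices to estimate $\dot E$ almost everywhere on $G$.
Substituting $U=\frac12\dot r^2+\frac12r^2|\dot s|^2-h$ in \eqref{LJ} gives
\[
r\ddot r+\tfrac\beta2\,\dot r^2\ge
\bigl(1-\tfrac\beta2\bigr)r^2|\dot s|^2+\beta h-M .
\]
Since $\dot r>0$ and $rg'=\beta g$,
\begin{align*}
\dot E&=\frac{\dot r}{r}\Bigl[g\bigl(r\ddot r+\tfrac\beta2\,\dot r^2\bigr)
+M\Bigr]+\dot M\log r\\
&\ge(2-\beta)\,Q\,\frac{\dot r}{r}
+h\,g'(r)\,\dot r-(g-1)M\,\frac{\dot r}{r}+\dot M\log r .
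\end{align*}
The last three terms are integrable, because $h$ is bounded, $g(r(t))$ is
monotone and bounded, $(g-1)M=O(r^\gamma)$ and $t\le r<1$. This proves
\eqref{mono}.

By \eqref{lower} and \eqref{EQ}, we have $E+Q\ge-C$. With this constant, let
$F=E+C+\int_0^tf$. Then $F+Q\ge0$ and $dF\ge c\,Q\,(\dot r/r)\dt$, so
\[
d(r^cF)\ge c\,r^{c-1}\dot r\,(Q+F)\dt\ge0 .
\]
Since $E\ge M\log r$, we have $\liminf_{t\to0}r^cF\ge0$, and therefore $F\ge0$.
Thus $F$ is nondecreasing and bounded below. This gives \eqref{finite} and the
finite limit of $E$.

It follows that $\Phi-Q=E-gh$ has a finite limit $\ell$. Since
$\int_0^T\dot r/r=\infty$, \eqref{finite} forces $Q\to0$ along some sequence of
instants tending to $0$. Along it, \eqref{lower} gives
$\ell\ge\inf\tilde U>0$.
\end{proof}

\subsection{Quasi--homogeneous and logarithmic estimates}

\begin{theorem}\label{thm:asymp}
Assume {\rm(U0)--(U3)}, and let $x$ be a generalized solution with a total
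collision at $t=0$. For small $t>0$, the point $s(t)$ stays in a compact subset
of $\EE\minus\Delta$; in particular no other collision, total or partial,
occurs at these instants. As $t\to0^+$:
\begin{itemize}
\item[(a)] $r^\alpha U(t,x)+M(t)\log r\to\ell$ and $\tilde U(0,s(t))\to\ell$,
for some $\ell>0$;
\item[(b)] in the quasi--homogeneous case, with
$K=\frac{2+\alpha}{2}\sqrt{2\ell}$,
\[
r\sim(Kt)^{\frac2{2+\alpha}},\qquad
\dot r\sim\frac{2K}{2+\alpha}\,(Kt)^{-\frac{\alpha}{2+\alpha}};
\]
in the logarithmic case,
\[
r\sim t\sqrt{-2M_0\log t},\qquad\dot r\sim\sqrt{-2M_0\log t}\,;
\]
\item[(c)] $r^{1+\alpha/2}|\dot s|\to0$; that is, $t|\dot s|\to0$ in the first
case and $t\sqrt{-\log t}\,|\dot s|\to0$ in the second;
\item[(d)] $|s(\lambda t)-s(t)|\to0$ for every $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the assertions in the order (b), (d), (a), (c), with $\ell$ as in
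Lemma~\ref{le:mono}.

If $\alpha>0$, then $gh\to0$, so $\frac12g\dot r^2=E\to\ell$. This says that
$\frac{d}{dt}r^{1+\alpha/2}\to K$, and (b) follows by integration. If
$\alpha=0$, the boundedness of $E$ gives $\dot r\sim\sqrt{-2M_0\log r}$. Hence
\[
\frac{d}{dt}\,\frac{r}{\sqrt{-\log r}}
=\frac{\dot r}{\sqrt{-\log r}}\Bigl(1-\frac1{2\log r}\Bigr)\to\sqrt{2M_0},
\]
and so $r\sim t\sqrt{-2M_0\log r}$. Taking logarithms shows that
$\log r\sim\log t$, which completes (b).

In both cases (b) gives $1/t\le C\dot r/r$ and $t^2\le Cgr^2$. So
\eqref{finite} implies
\begin{equation}\label{finite2}
\int_0^T\frac{Q}{t}\dt<\infty,\qquad\int_0^Tt\,|\dot s|^2\dt<\infty .
\end{equation}
For $\lambda>1$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{slow}
\Bigl(\int_t^{\lambda t}|\dot s|\,d\tau\Bigr)^2
\le\log\lambda\int_0^{\lambda t}\tau\,|\dot s|^2\,d\tau\to0 .
\end{equation}
This proves (d); for $\lambda<1$, exchange the roles of $t$ and $\lambda t$.

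By \eqref{finite2}, for each small $t$ we can choose $t'\in[t,2t]\cap G$ in
such a way that $Q(t')\to0$ as $t\to0$. Then $\Phi(t',x(t'))\to\ell$. By
\eqref{lower}, $\tilde U(t',s(t'))$ is bounded, so $s(t')$ stays away from
$\Delta$. By \eqref{slow}, $|s(t)-s(t')|\to0$. Hence, for all small $t$, the
point $s(t)$ lies in a fixed compact set $\mathcal K\subset\EE\minus\Delta$.
Lemma~\ref{le:Phi} and the uniform continuity of $\tilde U$ on
$[0,T]\times\mathcal K$ give
\[
\Phi(t,x(t))=\tilde U(0,s(t))+o(1)=\tilde U(0,s(t'))+o(1)
=\Phi(t',x(t'))+o(1)\to\ell .
\]
Together with (U3), this proves (a). Since $\Phi-Q\to\ell$, we get $Q\to0$,
which is (c).
\end{proof}

For a collision approached from the left, replace $t$ by $t_0-t$ and change the
sign of $\dot r$. The number $\ell$ is called $b$ in \cite{BFT}. The functions
$\Gamma_\alpha$ and $\Gamma_{log}$ of that paper both equal
$\frac12r^{2+\alpha}|\dot s|^2-r^\alpha U-M\log r$, which tends to $-\ell$ by
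(a) and (c).

\subsection{Central configurations}

We now add the assumption
\begin{description}
\item[(U4)] $\displaystyle\lim_{r\to0}r^{\alpha+1}\nabla_TU(t,rs)
=\nabla_T\tilde U(t,s)$.
\end{description}
This is (U4)$_{\rm h}$ or (U4)$_{\rm l}$ of \cite{BFT}. As in (U3), the limit
is understood to be uniform on compact sets. The next statement involves
$\nabla_T\tilde U$ at the collision instant. So, if that instant is an end of
$(a,b)$, both (U4) and the $C^1$ regularity of $\tilde U$ are understood to
hold up to it.

\begin{theorem}\label{thm:central}
In the setting of Theorem~\ref{thm:asymp}, assume also {\rm(U4)}. Then, as
$t\to0^+$, the distance from $s(t)$ to the set of central configurations
\[
\mathcal C^\ell=\{s\in\EE\minus\Delta:\ \tilde U(0,s)=\ell,\
\nabla_T\tilde U(0,s)=0\}
\]
tends to zero.
\end{theorem}

\begin{proof}
Write $N(s)=\nabla_T\tilde U(0,s)$. This field is bounded and uniformly
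continuous on the compact set $\mathcal K$ that contains $s(t)$. By (a) and
compactness, it suffices to prove that $N(s(t))\to0$.

Let $\theta=2\alpha/(2+\alpha)\in[0,1)$. In both cases
$r^{-\alpha}\sim\kappa\,t^{-\theta}$ for some $\kappa>0$. There are no
collisions for small $t>0$, so \eqref{newton}, (U4) and (c) give
\[
\frac{d}{dt}(r^2\dot s)=r\,\nabla_TU-r^2|\dot s|^2s+O(r)
=\kappa\,t^{-\theta}\bigl(N(s)+o(1)\bigr).
\]
By (c), $r^2\dot s\to0$. Integrating from $0$ and using (d) and dominated
convergence, we find
\[
r^2\dot s=\kappa\,t^{1-\theta}\int_0^1\lambda^{-\theta}
\bigl(N(s(\lambda t))+o(1)\bigr)\,d\lambda
=\frac{\kappa\,t^{1-\theta}}{1-\theta}\,\bigl(N(s(t))+o(1)\bigr).
\]
Introduce the new time
\[
\sigma=\frac{\kappa}{1-\theta}\int_t^T\frac{\tau^{1-\theta}}{r(\tau)^2}\,d\tau .
\]
By (b), the integrand is comparable to $1/\tau$ if $\alpha>0$, and to
$1/(\tau|\log\tau|)$ if $\alpha=0$. So $\sigma\to\infty$ as $t\to0$, and
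\begin{equation}\label{flow}
\frac{ds}{d\sigma}=-N(s)+o(1),\qquad
\frac{d}{d\sigma}\,\tilde U(0,s)=-|N(s)|^2+o(1).
\end{equation}
We conclude as in Barbalat's lemma. Since $\tilde U(0,s)$ converges, the second
equation shows that $\int_\sigma^{\sigma+1}|N(s)|^2\to0$. The first shows that
$N(s)$ is uniformly continuous in $\sigma$. Hence $N(s)\to0$.
\end{proof}

%===========================
\section{Partial collisions}\label{sec:partial}
%===========================
In this section $(a,b)$ is bounded, and $U$ splits near each collision
configuration:
\begin{description}
\item[(U5)] for every $\xi\in\Delta$ there are an open ball $B$ centred at
$\xi$, a linear subspace $V$ containing $\xi$, and a potential $U_\xi$ on
$V^\perp$ satisfying (U0)--(U4) at each instant of $[a,b]$, such that
\[
U(t,x)=U_\xi(t,w(x))+W(t,x)\qquad\text{on }(a,b)\times B .
\]
Here $w$ is the orthogonal projection onto $V^\perp$, and $W$ is of class
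$C^1$.
\end{description}
In \cite{BFT}, $\Delta$ is a finite union of subspaces, $V$ is the intersection
of those that contain $\xi$, and $U_\xi$ is the restriction of $U$ to
$V^\perp$. This restriction inherits (U0)--(U4) from $U$, so that setting is a
special case of ours.

Regularity is understood to hold up to the ends of $(a,b)$. That is, $W$ and
$\nabla W$ are bounded, and $\nabla U$ is bounded on $(a,b)\times\mathcal K$
for compact sets $\mathcal K$ disjoint from $\Delta$. Such bounds are automatic
on compact subintervals. At the ends they are used in \cite{BFT} too, the last
one through Painlev\'e's Theorem. For $\xi\notin\Delta$ we take a small ball
$B$ and set $V=\RR^k$, $U_\xi=0$ and $W=U$. Thus every point has a splitting
with $\nabla W$ bounded.

\begin{lemma}\label{le:split}
Let $x$ be a generalized solution, and let $J$ be an open interval on which
$x(t)\in B$. Write $x=p+y$ with $y=w(x)$, and put
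$\Lambda'=\Lambda+\sup|\nabla W|$. Then $|\ddot p|\le\Lambda'$ on $J$. If
$\xi\in\Delta$, then $y$ is a generalized solution on $J$ for the potential
$U_\xi$.
\end{lemma}

\begin{proof}
On a compact subinterval of $J$, the paths $x_n=p_n+y_n$ lie in $B$ for large
$n$. Their action is
\[
\int\tfrac12|\dot p_n|^2\dt
+\int\Bigl(\tfrac12|\dot y_n|^2+U_\xi(t,y_n)\Bigr)dt+\int W(t,p_n+y_n)\dt .
\]
Under a variation $z$ of $x_n$, the last integral changes by at most
$\sup|\nabla W|\int|z-x_n|$. Varying one component at a time, we see that $y_n$
is locally $\Lambda'$--minimal for $U_\xi$, and that $p_n$ is locally
$\Lambda'$--minimal for the zero potential. Hence $|\ddot p_n|\le\Lambda'$, and
this bound passes to the limit. Since $p_n$ converges, it also bounds
$\dot p_n$ locally. So the energies of the $y_n$, which equal
$h_n-\frac12|\dot p_n|^2+W(t,x_n)$, satisfy the second condition of
Definition~\ref{def:gen}.
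\end{proof}

\begin{lemma}[\textbf{Von Zeipel's Theorem}]\label{le:zeipel}
A bounded generalized solution has a limit at each end of $(a,b)$.
\end{lemma}

\begin{proof}
Consider the end $b$. Choose a limit point $\xi$ of $x(t)$ as $t\to b$ with
$|\xi|=\limsup_{t\to b}|x(t)|$. Let $R$ be the radius of its ball $B$, and put
$u(t)=\xi\cdot(\xi-x(t))$. Then $\liminf_{t\to b}u\le0$ and
\begin{equation}\label{far}
|x-\xi|^2=2u+|x|^2-|\xi|^2\le2u+o(1)\qquad\text{as }t\to b .
\end{equation}
It is therefore enough to show that $\limsup_{t\to b}u\le0$.

Suppose not, and fix $\eta$ with $0<\eta<\min\{\limsup u,\,R^2/4\}$. There are
intervals $(t_1,t_2)$, with $t_1$ arbitrarily close to $b$, such that $u=\eta$
at both ends, $u<\eta$ inside, and $u\le\eta/2$ at some point. By \eqref{far},
$x$ lies in $B$ on such an interval. Since $\xi\in V$, we have
$\xi\cdot x=\xi\cdot p$, and Lemma~\ref{le:split} gives
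$|\ddot u|\le\Lambda'|\xi|$ there. It follows that
$u\ge\eta-\Lambda'|\xi|(t_2-t_1)^2/8$ on $(t_1,t_2)$. This contradicts
$\min u\le\eta/2$ when $t_1$ is close to $b$.
\end{proof}

\begin{theorem}\label{thm:partial}
Assume {\rm(U0), (U1)} and {\rm(U5)}, and let $x$ be a bounded generalized
solution on the bounded interval $(a,b)$.
\begin{itemize}
\item[(a)] The path $x$ extends continuously to $[a,b]$ and meets $\Delta$ at
finitely many instants. These are exactly its singularities, that is, the
instants at which $U(t,x(t))\to+\infty$.
\item[(b)] If $x(t^*)=\xi\in\Delta$, then on each side of $t^*$ in $[a,b]$ the
path $w(x)$ satisfies the conclusions of Theorems~\ref{thm:asymp}
and~\ref{thm:central} for the potential $U_\xi$ on $V^\perp$.
\end{itemize}
\end{theorem}

\begin{proof}
The extension is given by Lemma~\ref{le:zeipel}. By (U0) and \eqref{gronwall},
$U(t,x(t))\to+\infty$ as $t\to t^*$ if and only if $x(t^*)\in\Delta$. Let
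$x(t^*)=\xi\in\Delta$. Near $t^*$ the path lies in $B$, so by
Lemma~\ref{le:split} $w(x)$ is a generalized solution for $U_\xi$. It has a
total collision at $t^*$, because $w(\xi)=0$. This proves (b).

By Theorem~\ref{thm:asymp}, $U_\xi(t,w(x(t)))$ is finite for $t\ne t^*$ close
to $t^*$, and hence so is $U(t,x(t))$. Thus every point of the compact set
$x^{-1}(\Delta)$ is isolated, and this set is finite.
\end{proof}

%===========================
\section{Examples and further remarks}
%===========================
\begin{example}[$n$--body potentials]
Let $U=\sum_{i<j}m_im_j|x_i-x_j|^{-\alpha}$ with $0<\alpha<2$. Given
$\xi\in\Delta$, let $V$ consist of the configurations with $x_i=x_j$ whenever
$\xi_i=\xi_j$, and let $U_\xi$ be the sum over these pairs only. Then $U_\xi$
is homogeneous and invariant under translations by $V$, and the remaining terms
are smooth near $\xi$. So (U5) holds, with $C_2=0$.

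The same splitting applies to $-\sum_{i<j}m_im_j\log|x_i-x_j|$, once constants
are added to make the potentials positive in the bounded region under study. In
that case $M$ is the sum of $m_im_j$ over the colliding pairs. In both examples
$U_\xi$ is in general not the restriction of $U$ to $V^\perp$, which is why
(U5) leaves it free.
\end{example}

\begin{remark}
In \cite{BFT}, the logarithmic case of Theorem~\ref{thm:central} is stated by
analogy with the quasi--homogeneous one, without a separate proof. Equation
\eqref{flow} shows how the two cases are related. In both, the shape follows
the negative gradient of $\tilde U(0,\cdot)$ up to a vanishing error. The time
$\sigma$ of this motion grows like $\log(1/t)$ when $\alpha>0$, and like
$\log\log(1/t)$ when $\alpha=0$.
\end{remark}

\end{document}
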